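\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\title[A short proof of singularity formation]{A short proof of singularity
formation for a fluid model with nonlocal velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf u}

\begin{document}


\begin{abstract}
We give a short proof of Tan's theorem that the periodic 1D fractional
porous medium flow loses uniform $C^1$ regularity in the presence of
vacuum. The density approaches its mean exponentially fast in $L^1$
while keeping a zero, so its slope must grow. The argument covers all
$0<\alpha<2$ and all nontrivial smooth non-negative data that vanish
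somewhere, with no symmetry or monotonicity. Iterating the same
estimate shows moreover that classical solutions break down in finite
time, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
On the torus $\T=\R/\mathbb Z$, consider the equation
\begin{equation}\label{eq:main}
\pa_t\rho+\pa_x(\rho u)=0,\qquad u=H\Lambda^{\alpha-1}\rho,\qquad
0<\alpha<2.
\end{equation}
Here $H$ is the Hilbert transform and $\Lambda=(-\Delta)^{1/2}$. All
that we need to know about the velocity is that
\begin{equation}\label{eq:div}
\pa_xu(x)=\Lambda^\alpha\rho(x)=\frac{c_\alpha}{2}\int_\R
\frac{2\rho(x)-\rho(x+h)-\rho(x-h)}{|h|^{1+\alpha}}\,dh,
\qquad c_\alpha>0.
\end{equation}
We take a smooth initial density with positive mass and a point of
vacuum:
\begin{equation}\label{eq:H}\tag{H}
\rho_0\geq0,\qquad m:=\int_\T\rho_0\,dx>0,\qquad
\rho_0(x_0)=0\ \text{ for some }x_0\in\T.
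\end{equation}
Equation \eqref{eq:main} has been studied from three points of view.

\subsection*{Fractional porous medium flow}
Caffarelli and V\'azquez \cite{CV} proposed \eqref{eq:main} as a porous
medium equation with nonlocal pressure and constructed weak solutions;
see \cite{CSV} for their H\"older regularity. Choi and Jeong \cite{CJ}
proved that smooth non-negative periodic data generate a unique smooth
solution for a short time. Exponential relaxation to the mean for
periodic flows of this kind is obtained from entropy estimates by
Chodron de Courcel, Rosenzweig and Serfaty \cite{CRS}. For regular
interaction kernels, Lin and Rigollet \cite{LR} point out that
relaxation takes place even though vacuum persists.

\subsection*{1D model of the quasi-geostrophic equation}
For $\alpha=1$, finite time singularities were found by Chae,
C\'ordoba, C\'ordoba and Fontelos \cite{CCCF}, and for more general data
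with a zero by Castro and C\'ordoba \cite{CC}. These proofs rest on
identities special to the Hilbert transform.

\subsection*{Euler-Alignment system}
Smooth solutions of the flocking model
\begin{equation}\label{eq:EA}
\pa_t\rho+\pa_x(\rho u)=0,\qquad
\pa_tu+u\pa_xu=c_\alpha\,\mathrm{p.v.}\!\int_\R
\frac{u(y)-u(x)}{|x-y|^{1+\alpha}}\rho(y)\,dy
\end{equation}
satisfy $\pa_tG+\pa_x(Gu)=0$, where $G=\pa_xu-\Lambda^\alpha\rho$
\cite{DKRT}. Hence \eqref{eq:div} persists if it holds initially. When
$\rho_0>0$, periodic solutions are globally smooth \cite{DKRT,ST} and
the density is bounded in $C^1$ uniformly in time \cite{KT}.

Tan \cite[Theorem 1.1]{Tan} showed that this fails with vacuum, for
every $\alpha\in(0,2)$. His data are even, vanish at the origin, and are
non-decreasing on $[0,1/2]$. He proves that this shape is preserved, and
then estimates the velocity pointwise to show that mass is driven into
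the origin. Arnaiz and Castro \cite{AC} later obtained finite time
singularities for classes of even data, through weighted inequalities
proved with the Mellin transform. In its arXiv version, their periodic
theorem for $0<\alpha<1$ also uses Tan's monotonicity result and a size
condition.

\subsection*{The main result}
A \emph{classical solution} on $[0,T)$, $0<T\leq\infty$, is a solution
\[\rho\in C^1(\T\times[0,T))\cap C([0,T);C^\gamma(\T))
\quad\text{for some }\gamma>\alpha.\]
For such $\rho$ the integral in \eqref{eq:div} converges absolutely, and
$u$ and $\pa_xu$ are continuous.

\begin{theorem}\label{thm:main}
Let $0<\alpha<2$ and let $\rho_0$ satisfy \eqref{eq:H}. Every classical
solution of \eqref{eq:main} on $[0,T)$ with initial data $\rho_0$
satisfies
\[\|\pa_x\rho(\cdot,t)\|_{L^\infty}\geq m\,e^{c_\alpha mt},
\qquad 0\leq t<T.\]
In particular, no such solution is bounded in $C^1$ uniformly for all
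$t\geq0$.
\end{theorem}

The last assertion is Tan's theorem, for a larger family of data. The
proof compares a lower and an upper bound for $\int_\T(m-\rho)_+\,dx$.
It needs no maximum principle, no information on the shape of $\rho$,
and no pointwise estimate of $u$.

Truncated integrals of this type are a standard tool. The closest use we
know is by Chodron de Courcel \cite[Section 3]{CdC}, who computes their
time derivative for a related equation and uses its sign to prove a
maximum principle. We keep the size of that derivative, by bounding the
kernel from below on the torus (as is done at a minimum point in
\cite[Lemma 2.1]{CdC}). Relaxation in $L^1$ is itself known by entropy
methods \cite{LS,CRS}. Our observation is that, together with the
persistence of one zero, it already gives the theorem.

A further step, not needed for Theorem \ref{thm:main}, bounds the
lifespan. To our knowledge, this is new for general data.

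\begin{theorem}\label{thm:finite}
Under the assumptions of Theorem \ref{thm:main},
\[T\leq\frac{2(\alpha+2)\log2}{\alpha\,c_\alpha m}.\]
\end{theorem}

Both proofs use only the continuity equation and \eqref{eq:div}, so they
apply to \eqref{eq:EA} when $G\equiv0$.

\begin{corollary}
The conclusions of Theorems \ref{thm:main} and \ref{thm:finite} hold for
smooth periodic solutions of \eqref{eq:EA} with $\rho_0$ as in
\eqref{eq:H} and $u_0=H\Lambda^{\alpha-1}\rho_0$.
\end{corollary}

Sections \ref{sec:est} and \ref{sec:blowup} contain the whole proof of
Theorem \ref{thm:main}. Section \ref{sec:finite} proves Theorem
\ref{thm:finite}, Section \ref{sec:multi} treats higher dimensions, and
Section \ref{sec:discuss} describes what is left undecided.

\section{A priori estimates}\label{sec:est}
Let $\rho$ be as in Theorem \ref{thm:main}. Integrating \eqref{eq:main}
gives $\int_\T\rho\,dx=m$ at all times. For $x,y\in\T$, we write
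$|x-y|\leq1/2$ for their distance. Define the \emph{deficit} below a
level $\lambda>0$ and the maximal slope by
\[D_\lambda(t)=\int_\T(\lambda-\rho(x,t))_+\,dx,\qquad
L(t)=\|\pa_x\rho(\cdot,t)\|_{L^\infty}.\]
Theorem \ref{thm:main} uses only the level $\lambda=m$.

\subsection{Preservation of vacuum}
A density with a zero can have a small deficit only if it is steep.

\begin{proposition}\label{prop:lower}
For $0<\lambda\leq m$ and $0\leq t<T$, we have
$D_\lambda(t)\geq\lambda^2/L(t)$.
\end{proposition}
\begin{proof}
Let $\dot X=u(X,t)$ with $X(0)=x_0$. Then
$\frac{d}{dt}\rho(X,t)=-\pa_xu(X,t)\,\rho(X,t)$, so $\rho(X(t),t)=0$.
Hence $\rho(x,t)\leq L|x-X(t)|$. In particular $\lambda\leq m\leq L/2$,
and
\[D_\lambda\geq\int_{-\lambda/L}^{\lambda/L}(\lambda-L|z|)\,dz
=\frac{\lambda^2}{L}.\qedhere\]
\end{proof}

\subsection{Dissipation of the deficit}
Since $\rho$ is $C^1$, the function $D_\lambda$ is locally Lipschitz.

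\begin{proposition}\label{prop:diss}
Let $E=\{x\in\T:\rho(x,t)<\lambda\}$. For almost every $t$,
\begin{equation}\label{eq:diss}
D_\lambda'(t)\leq-c_\alpha\lambda\int_E\int_{\T\setminus E}
\frac{\rho(y,t)-\rho(x,t)}{|x-y|^{1+\alpha}}\,dy\,dx.
\end{equation}
\end{proposition}
\begin{proof}
The function $v=\lambda-\rho$ solves
$\pa_tv+\pa_x(uv)=\lambda\Lambda^\alpha\rho$. Multiply by the indicator
$\chi$ of $\{v>0\}$. By the chain rule for the positive part, the left
side becomes $\pa_tv_++\pa_x(uv_+)$ almost everywhere. Integrating over
$\T$, we find
\[D_\lambda'=\lambda\int_\T\chi\,\Lambda^\alpha\rho\,dx
=\frac{c_\alpha\lambda}{2}\int_\R\int_\T
\frac{(\chi(x)-\chi(x+h))(\rho(x)-\rho(x+h))}{|h|^{1+\alpha}}\,dx\,dh.\]
The second equality follows from \eqref{eq:div} and Fubini's theorem,
after the shift $x\mapsto x+h$ in the term $\chi(x)(\rho(x)-\rho(x-h))$.
The last integrand is negative if exactly one of $x$ and $x+h$ lies in
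$E$, and is zero otherwise. Discarding $|h|>1/2$ and putting $y=x+h$
gives \eqref{eq:diss}.
\end{proof}

\section{Singularity formation}\label{sec:blowup}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda=m$ in \eqref{eq:diss}. The numerator is positive and
$|x-y|\leq1$, so we may drop the denominator. We may then let $y$ range
over all of $\T$, because $\rho(y)-\rho(x)$ has integral zero over
$E\times E$. Thus, for almost every $t$,
\[D_m'\leq-c_\alpha m\int_E\int_\T(\rho(y)-\rho(x))\,dy\,dx
=-c_\alpha m\int_E(m-\rho(x))\,dx=-c_\alpha mD_m.\]
As $\rho_0\geq0$, we have $D_m(0)\leq m$, and therefore
\begin{equation}\label{eq:decay}
D_m(t)\leq m\,e^{-c_\alpha mt}.
\end{equation}
Proposition \ref{prop:lower} now gives
$L(t)\geq m^2/D_m(t)\geq m\,e^{c_\alpha mt}$.
\end{proof}

\section{An enhanced estimate and finite time breakdown}\label{sec:finite}
So far we have ignored the singularity of the kernel. It speeds up the
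decay when $E$ is small, by a well-known bound on the kernel outside a
small set (compare \cite[Lemma 6.1]{DPV}).

\begin{lemma}\label{lem:enhance}
Let $\lambda>0$ and $0<\ell\leq1/2$. For almost every $t$ at which
$D_{2\lambda}(t)\leq\lambda\ell$,
\[D_\lambda'(t)\leq-c_\alpha\lambda\,\ell^{-\alpha}D_\lambda(t).\]
\end{lemma}
\begin{proof}
On $E=\{\rho<\lambda\}$ we have $2\lambda-\rho>\lambda$, so
$|E|\leq D_{2\lambda}/\lambda\leq\ell$. The arc of length $2\ell$
centered at any point $x$ therefore meets $\T\setminus E$ in measure at
least $\ell$, and
\[\int_{\T\setminus E}\frac{dy}{|x-y|^{1+\alpha}}\geq\ell^{-\alpha}.\]
Insert this in \eqref{eq:diss}, where
$\rho(y)-\rho(x)\geq\lambda-\rho(x)>0$.
\end{proof}

We iterate over dyadic levels in the manner of De Giorgi, whose method
was applied to this equation in \cite{CSV}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Set
\[q=4^{-1/\alpha}<\frac12,\qquad \tau=\frac{\log(2/q)}{c_\alpha m},\qquad
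\lambda_k=2^{-k}m,\qquad t_k=(2-2^{-k})\tau.\]
The theorem asserts that $T\leq2\tau$. Suppose that $T>2\tau$. We claim
that for every $k\geq0$,
\begin{equation}\label{eq:claim}
D_{\lambda_k}(t)\leq m\,(q/2)^{k+1},\qquad t_k\leq t<T.
\end{equation}
For $k=0$ this follows from \eqref{eq:decay}. Let $k\geq1$ and assume
the claim for $k-1$. On $[t_{k-1},T)$ we then have
\[D_{\lambda_k}\leq D_{2\lambda_k}\leq m\,(q/2)^k=\lambda_kq^k,\]
and Lemma \ref{lem:enhance} with $\ell=q^k$ gives
$D_{\lambda_k}'\leq-2^kc_\alpha mD_{\lambda_k}$ almost everywhere on this
interval. Since $t_k-t_{k-1}=2^{-k}\tau$, for $t\geq t_k$ we gain the
factor $e^{-c_\alpha m\tau}=q/2$. This proves \eqref{eq:claim}.

At time $2\tau$, the bound \eqref{eq:claim} holds for all $k$. By
Proposition \ref{prop:lower},
\[L(2\tau)\geq\frac{\lambda_k^2}{D_{\lambda_k}(2\tau)}\geq m\,(2q)^{-k}
\longrightarrow\infty\quad\text{as }k\to\infty.\]
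This is impossible, since $\rho(\cdot,2\tau)\in C^1(\T)$.
\end{proof}

\section{Extension to multi-dimensions}\label{sec:multi}
On $\T^n$, the flow takes the form
\begin{equation}\label{eq:multi}
\pa_t\rho+\nabla\cdot(\rho\bu)=0,\qquad
\bu=-\nabla\Lambda^{\alpha-2}(\rho-m).
\end{equation}
Again $\nabla\cdot\bu=\Lambda^\alpha\rho$, now with the kernel
$c_{n,\alpha}|h|^{-n-\alpha}$. We define classical solutions as before,
requiring also that $\bu$ and $\nabla\bu$ be continuous. Data depending
on a single coordinate are treated in \cite{Tan}. Our argument needs no
such restriction.

\begin{theorem}\label{thm:multi}
Let $0<\alpha<2$, let $\rho_0$ satisfy \eqref{eq:H} on $\T^n$, and put
$\kappa=c_{n,\alpha}n^{-(n+\alpha)/2}$. Every classical solution of
\eqref{eq:multi} on $[0,T)$ with initial data $\rho_0$ satisfies
\[L(t):=\max_{x\in\T^n}\sum_{i=1}^n|\pa_{x_i}\rho(x,t)|
\geq m\,e^{\kappa mt/n},\qquad
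T\leq\frac{2(\alpha+2n)\log2}{\alpha\,\kappa m}.\]
\end{theorem}
\begin{proof}
Use the distance $d(x,y)=\max_i|x_i-y_i|\leq1/2$, whose balls of radius
$\ell\leq1/2$ have measure $(2\ell)^n$. As in Proposition
\ref{prop:lower}, $\rho(x,t)\leq L\,d(x,X(t))$ and $m\leq L/2$. So for
$0<\lambda\leq m$,
\begin{equation}\label{eq:lowern}
D_\lambda=\int_0^\lambda|\{\rho<s\}|\,ds+\int_{\T^n}(-\rho)_+\,dx
\geq\int_0^\lambda\Big(\frac{2s}{L}\Big)^nds\geq\frac{\lambda^{n+1}}{L^n}.
\end{equation}
In the proof of Proposition \ref{prop:diss}, keep $h\in[-1/2,1/2]^n$,
where $|h|\leq\sqrt n\,d(x,x+h)$. This yields \eqref{eq:diss} with
$\kappa\,d(x,y)^{-n-\alpha}$ in place of $c_\alpha|x-y|^{-1-\alpha}$. The
computation of Section \ref{sec:blowup} gives
$D_m\leq me^{-\kappa mt}$, and \eqref{eq:lowern} gives the bound on $L$.

If $D_{2\lambda}\leq\lambda\ell^n$ with $\ell\leq1/2$, then
$|E|\leq\ell^n$, and each ball of radius $\ell$ meets $\T^n\setminus E$
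in measure at least $\ell^n$. Hence
$D_\lambda'\leq-\kappa\lambda\ell^{-\alpha}D_\lambda$, as in Lemma
\ref{lem:enhance}. Run the induction of Section \ref{sec:finite} with the
same $q$, $\lambda_k$ and $\ell=q^k$, but with
$\tau=\log(2/q^n)/(\kappa m)$. If $T>2\tau$, it gives
$D_{\lambda_k}(2\tau)\leq m(q^n/2)^{k+1}$ for all $k$. Then
\eqref{eq:lowern} forces $L(2\tau)\geq m(2q)^{-k}$ for all $k$, a
contradiction.
\end{proof}

\section{Further discussions}\label{sec:discuss}
Like the theorem in \cite{Tan}, our results concern classical solutions.
They make no claim about a weak continuation beyond the classical
lifespan. For $0<\alpha<1$ one can take $\gamma=1$, so Theorem
\ref{thm:finite} excludes every global $C^1$ solution with data
\eqref{eq:H}. For $1\leq\alpha<2$, it excludes global $C^1$ solutions that
are continuous in time with values in $C^\gamma$ for some
$\gamma>\alpha$. The argument does not decide whether the slope itself
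diverges as the maximal time of existence is approached, and it does not
describe the profile at that time.

\end{document}
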